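\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[textwidth=35pc,textheight=52pc]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dsub}{d_{\mathrm{sub}}}
\newcommand{\scz}{s_{\mathrm{c},0}}
\newcommand{\sco}{s_{\mathrm{c},1}}
\newcommand{\sdz}{s_{\mathrm{d},0}}
\newcommand{\sdo}{s_{\mathrm{d},1}}
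\newcommand{\rv}{r^{\mathrm{v}}}
\newcommand{\re}{r^{\mathrm{e}}}
\newcommand{\Mv}{M^{\mathrm{v}}}
\newcommand{\Me}{M^{\mathrm{e}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\title{\Large\bf A Sharp Criterion for Homogenisation of\\ Co-evolving Vertex and Edge Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the voter model of Athreya, den Hollander and R\"ollin, in which edges appear and disappear at rates that depend on the colours of their endpoints. These authors proved convergence to a coloured graphon process in the Meyer-Zheng topology, assuming that any two vertices initially have linearly many common neighbours. For all values of the parameters, we find the necessary and sufficient condition on the initial graphs for this convergence. We show that whenever the convergence holds, it is uniform on compact subsets of $(0,\infty)$. We also prove that, outside one degenerate case, the colour density converges uniformly on all of $[0,\infty)$. In particular the law of the final colour density converges, which answers a question of those authors.
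\end{abstract}

\section{Introduction and main results}

Suppose that opinions travel along the edges of a large network, while the edges respond to the opinions. If the network is well connected, then the opinions are reshuffled so quickly that the edges only feel their overall density. \citet{AHR} turned this picture into a limit theorem for a voter model on a co-evolving dense graph. Their theorem leaves three questions open: how well connected the network has to be, whether the approximation holds at all positive times simultaneously, and whether it predicts the final outcome. The present paper answers these questions.

Section~\ref{sec:back} reviews related work and Section~\ref{sec:model} recalls the model. The results are stated in Section~\ref{sec:results} and discussed in Section~\ref{sec:disc}.

\subsection{Background and earlier work}\label{sec:back}

\paragraph{Graphs that do not react to the colours.}
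For the voter model on a fixed graph, convergence of the colour density to the Fisher-Wright diffusion was proved by \citet{Cox} on tori. \citet{CCC} proved it for general voting kernels, in the Skorokhod topology, under conditions on the mixing time or the spectral gap. They also showed that it is equivalent to a mean-field condition on the time integral of the density of discordant pairs. \citet{ABHHQ} treated random regular graphs with autonomous rewiring. These works rely on duality with coalescing random walks, which is lost when the edges react to the colours.

\paragraph{Co-evolving dense graphs.}
\citet{BS} established a phase transition for a voter model with rewiring of discordant edges, and \citet{BBHM} obtained laws of large numbers for other dense models with feedback. The closest work is \citet{AHR}. Its Theorem~1.2, recalled below, is to our knowledge the best result available for the model considered here. The limit theory of coloured graphs is developed further by \citet{JLMSS}.

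\subsection{Model and limiting process}\label{sec:model}

\paragraph{Dynamics.}
A coloured graph $G$ is a simple graph on $[n]=\{1,\dots,n\}$ with colours $c_u\in\{0,1\}$, where $1$ is white and $0$ is black. A pair of vertices is \emph{concordant} if its colours agree and \emph{discordant} otherwise. Write $G^S$ for the result of flipping the colours in $S\subset[n]$, and $G^e$ for the result of switching the status of the pair $e$. Fix $\eta,\rho>0$ and switching rates $\scz,\sco,\sdz,\sdo\geq0$. The Markov chain $(G^n_t)_{t\geq0}$ has two kinds of transitions:
\begin{itemize}
\item Vertex $u$ flips at rate $\eta\rv_u$, where $\rv_u$ is the number of discordant edges at $u$.
\item The pair $e$ switches at rate $\rho\re_e$. Here $\re_e$ equals $s_{\mathrm{c},i}$ if $e$ is concordant and $s_{\mathrm{d},i}$ if $e$ is discordant, with $i=1$ if $e$ is an edge and $i=0$ if not.
\end{itemize}
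We call $\scz,\sdz$ the \emph{birth rates} and $\sco,\sdo$ the \emph{death rates}. Let $D(G)$ be the number of discordant edges. Let $q^n_t$ be the fraction of white vertices in $G^n_t$, and put $p^n_t=2|E(G^n_t)|/n^2$.

\paragraph{Coloured graphons.}
A coloured graphon $(\kappa,c)$ consists of a symmetric measurable $\kappa\colon[0,1]^2\to[0,1]$ and a measurable $c\colon[0,1]\to[0,1]$. Graphs, matrices and vectors are identified with step functions. For a finite coloured graph $F$, put
\[
t_F(\kappa,c)=\int\prod_{ij\in E(F)}\kappa(x_i,x_j)\prod_{i\text{ white}}c(x_i)\prod_{i\text{ black}}(1-c(x_i))\prod_i\mathrm{d}x_i .
\]
The distance $\dsub$ is $\sum_i2^{-i}|t_{F_i}(\cdot)-t_{F_i}(\cdot)|$ for a fixed enumeration $(F_i)$. \emph{Throughout the paper, the initial graphs are deterministic and}
\begin{equation}\label{eq:init}
\dsub\bigl(G^n_0,(\kappa',c')\bigr)\to0
\end{equation}
\emph{for some coloured graphon $(\kappa',c')$.}

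\paragraph{The limit.}
Define $V(k,q)=\tilde V(k,2q(1-q))$, where
\[
\tilde V(k,\chi)=(1-k)\bigl[(1-\chi)\scz+\chi\sdz\bigr]-k\bigl[(1-\chi)\sco+\chi\sdo\bigr].
\]
With $W$ a Brownian motion and $p_t=\iint\kappa_t$, consider
\begin{equation}\label{eq:limit}
\mathrm{d}q_t=\sqrt{2\eta\,p_tq_t(1-q_t)}\dd W_t,\qquad \mathrm{d}\kappa_t(x,y)=\rho\,V(\kappa_t(x,y),q_t)\dd t,
\end{equation}
started from $\kappa_0=\kappa'$ and $q_0=\int c'$. Let $Z_t=(\kappa_t,q_t)$, regarded as a coloured graphon with constant colouring.

\citet[Theorems 1.1 and 1.2]{AHR} construct $Z$ and prove the following. Assume that
\begin{equation}\label{eq:nu}
\text{any two vertices of $G^n_0$ have at least $\nu n$ common neighbours}
\end{equation}
for some $\nu>0$ and all large $n$. Then $G^n$ converges weakly to $Z$ in the topology of convergence in measure (the Meyer-Zheng topology), which is given by the path metric $\int_0^\infty\dsub(x_t,y_t)\ee^{-t}\dd t$. The finite-dimensional distributions at positive times converge as well.

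\subsection{Main results}\label{sec:results}

Our criterion involves two quantities. The first is the cost of removing all disagreement from $G$, when deleting an edge costs $1$ and recolouring $u$ costs $n/\deg u$:
\[
\Gamma(G)=\min_{S\subset[n]}\Bigl\{D(G^S)+\sum_{u\in S}\frac{n}{\deg u}\Bigr\},\qquad n/0=\infty .
\]
The second detects bottlenecks. For $g\in\R^n$, let $\Var g$ be the variance of $g$ under the uniform law on $[n]$, and put
\[
\cE_G(g)=\frac1n\sum_{uv\in E(G)}(g_u-g_v)^2,\qquad \Theta(G)=\max_{g\in[0,1]^n}\frac{\Var g}{1+\cE_G(g)} .
\]
Consider the following conditions:
\begin{itemize}
\item[(C0)] $q_0\in\{0,1\}$;
\item[(C1)] $\sdz>0$;
\item[(C2)] $\sdz=0<\scz$ and $\Gamma(G^n_0)\to\infty$;
\item[(C3)] $\sdz=\scz=0$ and $\Theta(G^n_0)\to0$;
\item[(C4)] $\sdz=\scz=0$ and $\kappa'=0$ almost everywhere.
\end{itemize}

\begin{theorem}[Sharp criterion and uniform convergence]\label{thm:main}
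The following statements are equivalent:
\begin{itemize}
\item[(a)] $G^n$ converges weakly to $Z$ in the topology of convergence in measure.
\item[(b)] There are couplings of $G^n$ and $Z$ such that, for all $0<\delta<T<\infty$,
\[
\sup_{\delta\leq t\leq T}\dsub(G^n_t,Z_t)+\sup_{0\leq t\leq T}\bigl(|q^n_t-q_t|+|p^n_t-p_t|\bigr)\to0\quad\text{in probability.}
\]
\item[(c)] One of the conditions \textup{(C0)--(C4)} holds.
\end{itemize}
\end{theorem}

In particular, no connectivity assumption is needed when discordant pairs can connect. We next determine when the limit in \eqref{eq:init} alone guarantees convergence. A graphon $\kappa$ is \emph{connected} if $\int_{S\times S^c}\kappa>0$ for all $S\subset[0,1]$ of measure strictly between $0$ and $1$.

\begin{corollary}[Criterion in terms of the initial graphon]\label{cor:graphon}
Let $q_0\in(0,1)$. Statements \textup{(a)} and \textup{(b)} hold for every sequence satisfying \eqref{eq:init} if and only if one of the following is true:
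\begin{itemize}
\item[(i)] $\sdz>0$;
\item[(ii)] $\sdz=0<\scz$ and $\iint\kappa'(x,y)c'(x)(1-c'(y))\dd x\dd y>0$;
\item[(iii)] $\sdz=\scz=0$, and $\kappa'$ is connected or vanishes almost everywhere.
\end{itemize}
\end{corollary}

The last result concerns the final outcome. Both $q^n$ and $q$ are bounded martingales, so they have limits $q^n_\infty$ and $q_\infty$. Let $\tau^n$ and $\tau$ be their hitting times of $\{0,1\}$.

\begin{theorem}[Infinite time horizon]\label{thm:infty}
\leavevmode
\begin{itemize}
\item[(a)] Assume one of \textup{(C0)--(C4)}, and exclude the case in which $\kappa'$ and all four switching rates vanish. Then, under the couplings of Theorem~\ref{thm:main}, $\sup_{t\geq0}|q^n_t-q_t|\to0$ in probability. In particular, $q^n_\infty$ converges in distribution to $q_\infty$.
\item[(b)] Let $q_0\in(0,1)$ and assume \textup{(C1)}, \textup{(C2)} or \eqref{eq:nu}. Then $\tau^n$ converges in distribution to $\tau$ on $[0,\infty]$.
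\end{itemize}
\end{theorem}

The exclusion in (a) is needed. On a static path, $q^n_\infty\in\{0,1\}$ although $q$ is constant.

\subsection{Discussion and outline}\label{sec:disc}

\paragraph{Comparison with the earlier theorem.}
Assumption \eqref{eq:nu} implies one of (C0)--(C3); see Section~\ref{sec:tools}. Unlike \eqref{eq:nu}, the new conditions allow bipartite graphs, graphs of large diameter, vertices of low degree and, under (C1), the empty graph.

\citet[Section 1.4]{AHR} considered it unlikely that the full process converges in a stronger path topology. Theorem~\ref{thm:main} shows that the only obstruction is the collapse at time $0$. That obstruction is real, since $(\kappa',c')$ may be at positive distance from $Z_0$. The same section asks whether the law of $q^n_\infty$ converges, and Theorem~\ref{thm:infty}(a) shows that it does.

\paragraph{Two communities.}
Let $G^n_0$ consist of a white and a black clique of size $n/2$, joined by $m_n$ edges. The criterion then has a different threshold in each regime:
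\begin{itemize}
\item If $\sdz>0$, then convergence holds even for $m_n=0$.
\item If $\sdz=0<\scz$, then it holds if and only if $m_n\to\infty$, however slowly.
\item If $\sdz=\scz=0$, then it holds if and only if $m_n/n\to\infty$.
\end{itemize}
All sequences with $m_n=o(n^2)$ have the same limit in \eqref{eq:init}, so the exact criterion cannot be expressed through $(\kappa',c')$. In the second regime, vertices that briefly adopt the other colour build new bridges, and the number of bridges explodes. One cannot replace $\Gamma$ by $D$: for $m_n=0$, recolouring one vertex makes $D$ of order $n$, while $\Gamma\leq3$.

We do not identify the limit points of $G^n$ when the criterion fails, and we do not give rates of convergence.

\paragraph{Summary of proofs.}
The model, the limit, and the strategy of comparing $G^n$ with its homogenised version are those of \citet{AHR}. In place of duality we test the colours against the heat semigroup of the \emph{current} graph. This is a form of the perturbed test function method of \citet{PSV}. The error caused by edge switches is controlled by the Dirichlet form, and chaining gives uniformity in time.

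Condition (C3) is a weak Poincar\'e inequality in the spirit of \citet{RW}, and relaxes the type of spectral gap condition used by \citet{CCC}. We show that it survives colour-dependent edge deletion. Under (C1) and (C2) we show, by a sprinkling argument, that the graph becomes an expander immediately.

\paragraph{Outline.}
Section~\ref{sec:prelim} collects tools. Section~\ref{sec:gen} proves homogenisation under connectivity assumptions on the evolving graph, and Section~\ref{sec:conn} verifies these assumptions. Section~\ref{sec:proofs} proves the main results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and graphical representation}

By rescaling time and the switching rates, we may take $\eta=\rho=1$. Put $\bar s=1+\scz+\sco+\sdz+\sdo$. We write $G_t$ for $G^n_t$, $\cF_t$ for the filtration, $c_t$ for the colour vector, $X_t$ for the set of white vertices and $A_t$ for the adjacency matrix. Also $D_t=D(G_t)$ and $\xi_t=c_t-q^n_t$. The letter $C$ denotes constants that do not depend on $n$, and ``whp'' means with probability tending to $1$.

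For $f,g\in\R^n$, let $\ip fg=\frac1n\sum_uf_ug_u$, $\|f\|^2=\ip ff$ and $\bar f=\ip f1$. For $e=\{u,v\}$ with $u<v$, let $b_e=\one_{\{u\}}-\one_{\{v\}}$ and $\nabla_ef=b_e^{\mathsf T}f$. The Laplacian $L_G=\sum_{e\in E(G)}b_eb_e^{\mathsf T}$ satisfies $\cE_G(f)=\ip f{L_Gf}$. The matrices $P^G_t=\ee^{-tL_G}$ are symmetric and stochastic.

We construct the process from independent Poisson clocks.
\begin{itemize}
\item Each vertex $u$ has a \emph{voter clock} of rate $1$ for each $v\neq u$. When it rings, $u$ copies the colour of $v$ if $uv$ is an edge.
\item Each pair has two \emph{birth clocks}, of rates $\scz,\sdz$, and two \emph{death clocks}, of rates $\sco,\sdo$. A ring makes the edge present, respectively absent, provided that the pair is of the corresponding type (concordant or discordant) at that time.
\end{itemize}
The process $q^n$ jumps by $\pm1/n$, at rate $D_t$ in each direction. Thus it is a martingale with predictable bracket
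\begin{equation}\label{eq:bracket}
\langle q^n\rangle_t=\frac2{n^2}\int_0^tD_r\dd r\leq\frac t2 .
\end{equation}

For $S\subset[n]$, let $\cut_t(S)$ be the number of edges of $G_t$ between $S$ and $S^c$, and let $|S|_*=\min\{|S|,n-|S|\}$. Then $|S\sd S'|_*$ obeys the triangle inequality, and
\begin{equation}\label{eq:lip}
|\cut_t(S)-\cut_t(S')|\leq n|S\sd S'|_* .
\end{equation}
Put $\Delta(S,B)=\min\{|S|_*,|S\sd B|_*\}$. This is the Hamming distance from $S$ to the family $\{\emptyset,B,B^c,[n]\}$, so at most $4\binom nk$ sets $S$ have $\Delta(S,B)=k$. A graph is \emph{$(\gamma,B)$-expanding} if $\cut(S)\geq\gamma n\Delta(S,B)$ for all $S$. It is a \emph{$\gamma$-expander} if this holds with $B=\emptyset$.

\subsection{Standard inequalities}\label{sec:tools}

We use Freedman's inequality in continuous time (\citealp{Fr}; \citealp[Lemma 2.1]{vdG}). If $M$ is a martingale with $M_0=0$ and jumps bounded by $b$, then
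\begin{equation}\label{eq:freedman}
\PP\Bigl(\sup_{t\leq T}|M_t|\geq x,\ \langle M\rangle_T\leq v\Bigr)\leq2\exp\Bigl(-\frac{x^2}{2v+2bx}\Bigr).
\end{equation}
By Cheeger's inequality \citep{Mo}, a $\gamma$-expander satisfies
\begin{equation}\label{eq:cheeger}
\cE_G(f)\geq\tfrac12\gamma^2n\Var f,\qquad\text{and hence}\qquad\Theta(G)\leq2/(\gamma^2n).
\end{equation}
For an $n\times n$ matrix, let $\|A\|_\square=n^{-2}\max_{S,S'}|\sum_{u\in S,v\in S'}A_{uv}|$. The weak regularity lemma \citep{FK} gives, for each $\eps>0$, a number $k(\eps)$ with the following property. Every adjacency matrix is within $\eps$, in this norm, of a symmetric $[0,1]$-valued matrix that is constant on the blocks of a partition of $[n]$ into $k(\eps)$ possibly empty classes. The counting lemma \citep[Section 10.5]{Lo}, whose proof is unaffected by vertex weights in $[0,1]$, gives
\begin{equation}\label{eq:count}
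|t_F(A,c)-t_F(A',c)|\leq|E(F)|\,\|A-A'\|_\square
\end{equation}
for symmetric $[0,1]$-valued matrices $A,A'$ and $c\in[0,1]^n$.

Under \eqref{eq:nu}, there are at least $\nu n|S||S^c|$ paths of length two from $S$ to $S^c$, and each edge of the cut lies on at most $n$ of them. So $G^n_0$ is a $(\nu/2)$-expander. Then $\Theta(G^n_0)\to0$, and $D(G^n_0)$ is of order $n^2$ if $q_0\in(0,1)$. Since every coloured graph satisfies
\begin{equation}\label{eq:DGamma}
D(G)\leq\min_S\{D(G^S)+n|S|\}\leq n\Gamma(G),
\end{equation}
it follows that \eqref{eq:nu} implies one of (C0)--(C3).

\subsection{The limiting equations}

For a path $q$, let $\beta_t$ and $\alpha_t+\beta_t$ be the solutions of $\dot k=V(k,q_t)$ started from $0$ and $1$. They take values in $[0,1]$ and depend continuously on $q$, in the locally uniform topology. As $V$ is affine in $k$, we have $\alpha_t\in[0,1]$, $\kappa_t=\alpha_t\kappa'+\beta_t$ and $\dot p_t=V(p_t,q_t)$. We record a proof of uniqueness that covers the case $p_0=0$.

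\begin{lemma}[Uniqueness]\label{lem:unique}
The system $\mathrm{d}q=\sqrt{2pq(1-q)}\dd W$, $\mathrm{d}p=V(p,q)\dd t$ on $[0,1]^2$ has pathwise uniqueness, and hence uniqueness in law.
\end{lemma}

\begin{proof}
If $p_0=0$ and both birth rates vanish, then $p$ and $q$ are constant. Otherwise, take two solutions with the same $W$ and the same initial value. Stop them at time $T$, or when $q$ or $q'$ leaves $(\eps,1-\eps)$. Until then, $p_t,p'_t\geq t/C$ and $|p_t-p'_t|\leq C\int_0^t|q_r-q'_r|\dd r$. Therefore
\[
\bigl(\sqrt{p_t}-\sqrt{p'_t}\bigr)^2\leq C\int_0^t|q_r-q'_r|^2\dd r .
\]
The function $\sqrt{q(1-q)}$ is Lipschitz on $[\eps,1-\eps]$, so It\^o's isometry and Gr\"onwall's inequality show that the stopped solutions agree. Let $\eps\downarrow0$, and note that a $[0,1]$-valued martingale is absorbed in $\{0,1\}$. Uniqueness in law follows from \citet{YW}.
\end{proof}

\section{Action of the generator on smoothed colour averages}\label{sec:gen}

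Call a coloured graph $G$ \emph{$K$-dominated} if
\[
\frac1n\sum_e\re_e(\nabla_ef)^2\leq K\cE_G(f)\qquad\text{for all }f\in\R^n,
\]
where the sum runs over all pairs. If both birth rates vanish, then every graph is $\bar s$-dominated. By \eqref{eq:cheeger}, a $\gamma$-expander is $(2\bar s/\gamma^2)$-dominated for all values of the rates.

In this section $f=g-\bar g$ with $g\in[0,1]^n$, so that $\ip f{c_t}=\ip g{\xi_t}$. Define
\[
\Phi_t(G)=\ip{P^G_tf}{c}.
\]

\subsection{A Duhamel formula on the evolving graph}

\begin{lemma}[Effect of edge switches]\label{lem:switch}
Let $t\leq1/4$. Then $|\Phi_t(G^e)-\Phi_t(G)|\leq1/n$ for every pair $e$. If $G$ is $K$-dominated, then
\[
\sum_e\re_e\,|\Phi_t(G^e)-\Phi_t(G)|\leq K .
\]
\end{lemma}

\begin{proof}
Write $P=P^G$ and $P'=P^{G^e}$. The two Laplacians differ by $\pm b_eb_e^{\mathsf T}$, so
\begin{equation}\label{eq:pert}
P'_tf-P_tf=\mp\int_0^t(\nabla_eP'_rf)\,P_{t-r}b_e\dd r .
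\end{equation}
Pairing with $c$ gives
\begin{equation}\label{eq:pert2}
|\Phi_t(G^e)-\Phi_t(G)|\leq\frac1n\int_0^t|\nabla_eP'_rf|\,|\nabla_eP_{t-r}c|\dd r .
\end{equation}
Both factors in the integrand are at most $1$, which proves the first claim.

Now apply $\nabla_e$ to \eqref{eq:pert}, at all times in $[0,t]$, and use $|b_e^{\mathsf T}P_rb_e|\leq2$. By Young's inequality, the norms in $L^2[0,t]$ satisfy
\[
\|\nabla_eP'_\cdot f\|_{L^2}\leq\|\nabla_eP_\cdot f\|_{L^2}+2t\,\|\nabla_eP'_\cdot f\|_{L^2}.
\]
Hence $\|\nabla_eP'_\cdot f\|_{L^2}\leq2\|\nabla_eP_\cdot f\|_{L^2}$, and \eqref{eq:pert2} is at most $\frac1n\int_0^t[(\nabla_eP_rf)^2+(\nabla_eP_rc)^2]\dd r$. Multiplying by $\re_e$ and summing, we obtain the bound
\[
K\int_0^\infty\bigl[\cE_G(P_rf)+\cE_G(P_rc)\bigr]\dd r\leq\tfrac12K\bigl(\|f\|^2+\|c\|^2\bigr)\leq K.\qedhere
\]
\end{proof}

The process $M_t=c_t-c_0+\int_0^tL_{G_r}c_r\dd r$ is a martingale. Its coordinates have no common jumps and have brackets $\int\rv_u\dd r$, where $\rv_u\leq n$. In particular, the vertex part of the generator maps $\Phi_t$ to $-\ip{P^G_tf}{L_Gc}=\partial_t\Phi_t$. It therefore cancels the time derivative in Dynkin's formula for $r\mapsto\Phi_{t-r}(G_r)$. For $\cF_s$-measurable $f$ and $s\leq t\leq s+\frac14$, we get
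\begin{equation}\label{eq:duhamel}
\ip f{c_t}=\ip{P^{G_s}_{t-s}f}{c_s}+R_{s,t}+\Mv_{s,t}+\Me_{s,t},
\end{equation}
where
\[
R_{s,t}=\int_s^t\sum_e\re_e\bigl[\Phi_{t-r}(G_r^e)-\Phi_{t-r}(G_r)\bigr]\dd r,\qquad
\Mv_{s,t}=\int_{(s,t]}\ip{P^{G_{r-}}_{t-r}f}{\mathrm{d}M_r},
\]
and $\Me_{s,t}$ is the compensated sum of the jumps caused by edge switches. For fixed $t$, the last two terms in \eqref{eq:duhamel} are terminal values of orthogonal martingales with jumps at most $1/n$. If the graph is $K$-dominated throughout $[s,t]$, then Lemma~\ref{lem:switch} shows that $|R_{s,t}|\leq K(t-s)$ and that the bracket of $\Me_{s,t}$ is at most $K/n$.

\subsection{Uniform homogenisation}

\begin{proposition}[Homogenisation]\label{prop:hom}
Suppose that, for all $0<s<T$,
\begin{itemize}
\item[(i)] $\lim_{K\to\infty}\limsup_n\PP(G_t\text{ is not $K$-dominated for some }t\in[s,T])=0$;
\item[(ii)] $\sup_{s\leq t\leq T}\Theta(G_t)\to0$ in probability.
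\end{itemize}
Then, for all $0<s<s'<T$ and all $\cF_s$-measurable $g=g^n\in[0,1]^n$,
\begin{equation}\label{eq:hom}
\sup_{s'\leq t\leq T}|\ip g{\xi_t}|\to0\qquad\text{in probability.}
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eps>0$ and $K$, and work on the event that $G_t$ is $K$-dominated on $[s,T+1]$. Take $h\leq\min\{\frac18,s'-s,\eps/2K\}$, and put $s_k=s+kh$ for $0\leq k\leq T/h$ with $s_k\leq T$. The intervals $[s_k+h,s_k+2h]$ cover $[s',T]$. On the $k$-th interval we use \eqref{eq:duhamel} with starting time $s_k$.

Divide each $[s_k,s_k+2h]$ into $2^J$ equal cells, where $J=\lceil5\log_2n\rceil$. The voter clocks have total rate at most $n^2$, so whp no cell contains two rings. Up to an error $1/n$, it is therefore enough to consider the $O(n^5)$ grid points $t$. We bound the four terms in turn.

The vector $P^G_hg$ lies in $[0,1]^n$, and $\cE_G(P^G_hg)\leq1/h$ by the spectral theorem. Hence the first term in \eqref{eq:duhamel} is at most $((1+1/h)\Theta(G_{s_k}))^{1/2}$ in absolute value, which tends to $0$ by (ii). The second is at most $2Kh\leq\eps$. By \eqref{eq:freedman} and a union bound, whp the fourth is at most $\eps$ at all grid points.

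For the third term we use chaining. For every graph, the spectral theorem gives
\[
\|P^G_{r+\delta}f-P^G_rf\|\leq\sup_{x\geq0}\ee^{-rx}(1-\ee^{-\delta x})\leq\min\{1,\delta/r\}.
\]
So $\Mv_{s_k,t+\delta}-\Mv_{s_k,t}$ is the terminal value of a martingale with jumps at most $1/n$ and bracket at most
\[
\delta+\int_0^\infty\min\{1,\delta/r\}^2\dd r=3\delta .
\]
For $0\leq j\leq J$, consider the $2^j$ dyadic increments with $\delta=2h2^{-j}$. By \eqref{eq:freedman}, each exceeds $\eps/(j+1)^2$ in absolute value with probability at most
\[
2\exp\Bigl(-\frac{\eps^22^j}{24h(j+1)^4}\Bigr)+2\exp\Bigl(-\frac{\eps n}{4(J+1)^2}\Bigr).
\]
Using $\ee^{-y}\leq2/y^2$, the sum of these probabilities over all increments and levels is at most $Ch^2\eps^{-4}+o(1)$, with $C$ absolute. If no increment exceeds its threshold, then $|\Mv_{s_k,t}|\leq2\eps$ at all grid points.

Summing over $k$, we find that the supremum in \eqref{eq:hom} exceeds $5\eps$, on the event we are working on, with probability at most $C(T+1)h\eps^{-4}+o(1)$. Let $n\to\infty$, then $h\downarrow0$, and then $K\to\infty$.
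\end{proof}

\section{Connectivity of the evolving graph}\label{sec:conn}

We now verify the hypotheses of Proposition~\ref{prop:hom}. Section~\ref{sec:del} treats (C3). Sections~\ref{sec:short} and~\ref{sec:expl} treat (C1) and (C2).

\subsection{Stability under edge deletion}\label{sec:del}

\begin{lemma}[Persistence of the weak Poincar\'e inequality]\label{lem:del}
Under \textup{(C3)}, $\sup_{t\leq T}\Theta(G_t)\to0$ in probability for every $T$.
\end{lemma}

\begin{proof}
Deleting edges increases $\Theta$, so it is enough to consider $t=T$. For $\lambda\geq4$, put $R=(\lambda+L_G)^{-1}$; then $\lambda R$ is a stochastic matrix. For $f=\one_S-|S|/n$, define
\[
\phi_S(G)=\ip f{Rf},\qquad\Theta_\lambda(G)=\max_S\lambda\phi_S(G).
\]
We claim that
\begin{equation}\label{eq:theta}
\Theta(G)\leq\Theta_\lambda(G)+1/\lambda,\qquad\Theta_\lambda(G)^2\leq(1+\lambda)\Theta(G).
\end{equation}
By convexity, $\lambda\ip{g-\bar g}{R(g-\bar g)}\leq\Theta_\lambda(G)$ for all $g\in[0,1]^n$. Since $1\leq\frac\lambda{\lambda+x}+\frac x\lambda$ for $x\geq0$, this gives $\Var g\leq\Theta_\lambda(G)+\cE_G(g)/\lambda$, and the first bound follows. For the second, note that $g=\lambda R\one_S$ lies in $[0,1]^n$, has $\cE_G(g)\leq\lambda$, and satisfies $(\lambda\phi_S)^2\leq\Var g$.

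We have $b_e^{\mathsf T}Rb_e\leq2/\lambda\leq\frac12$. By the Sherman--Morrison formula, deleting an edge $e$ increases $\phi_S$ by
\[
\frac{(\nabla_eRf)^2}{n(1-b_e^{\mathsf T}Rb_e)}\leq\frac2n(\nabla_eRf)^2\leq\frac2{n\lambda^2}.
\]
The sum of these increments over all edges is at most $2\cE_G(Rf)\leq2\phi_S$. Put $\theta_t=\frac12n\lambda^2\ee^{-4\bar st}$. Since $\ee^x-1\leq2x$ on $[0,1]$, the process $\exp(\theta_t\phi_S(G_t))$ is a supermartingale. Markov's inequality and a union bound over $S$ give
\[
\PP\bigl(\Theta_\lambda(G_T)\geq\eps\bigr)\leq2^n\exp\Bigl(\tfrac12n\lambda\bigl[\Theta_\lambda(G_0)-\eps\ee^{-4\bar sT}\bigr]\Bigr).
\]
For $\eps\in(0,1)$, take $\lambda=4\ee^{4\bar sT}/\eps$. By \eqref{eq:theta}, $\Theta_\lambda(G_0)\to0$, so the right-hand side tends to $0$. Hence $\Theta(G_T)\leq2\eps$ whp.
\end{proof}

\begin{lemma}[Persistence of expansion]\label{lem:pers}
Fix $\gamma,T>0$. For any switching rates, if $G_0$ is $(\gamma,B)$-expanding, then whp $G_t$ is $(\frac12\gamma\ee^{-\bar sT},B)$-expanding for all $t\leq T$. The error probability is uniform in $G_0$ and $B$.
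\end{lemma}

\begin{proof}
The initial edges whose death clocks do not ring by time $T$ stay present, and each edge has this property independently with probability at least $\ee^{-\bar sT}$. By Chernoff's bound, the error probability is at most $\sum_{k\geq1}4n^k\exp(-\frac18\gamma\ee^{-\bar sT}nk)$.
\end{proof}

\subsection{Cuts after a short time}\label{sec:short}

The first lemma says that, under (C2), a cut can only be small if it differs from the colour partition for long enough.

\begin{lemma}[Role of $\Gamma$]\label{lem:seed}
Suppose that $\Gamma(G^n_0)\to\infty$. Then, for every $t_0>0$,
\[
\min_S\Bigl\{\cut_{t_0}(S)+n\int_0^{t_0}|S\sd X_r|_*\dd r\Bigr\}\to\infty\qquad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Fix an integer $\ell\geq1$. We claim that, for large $n$, $G_0$ contains one of the following:
\begin{itemize}
\item[(1)] $\ell$ disjoint discordant edges;
\item[(2)] a vertex $u$ with $\ell$ white and $\ell$ black neighbours;
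\item[(3)] a vertex $u$ with $\ell$ discordant edges and degree at most $n/\ell$.
\end{itemize}
If (1) fails, then a set $U$ of fewer than $2\ell$ vertices meets every discordant edge. Let $S$ consist of the vertices of $U$ with at least $\ell$ discordant edges. If (2) and (3) also fail, then every vertex of $S$ has fewer than $\ell$ concordant edges and degree above $n/\ell$. A discordant edge of $G_0^S$ is a formerly discordant edge meeting $U\setminus S$, an edge inside $S$, or a formerly concordant edge meeting $S$. There are at most $2\ell^2$ edges of each kind. Thus $\Gamma(G_0)\leq8\ell^2$, which proves the claim.

Replacing $S$ by $S^c$, we may restrict the minimum to sets with $|S\sd X_0|\leq n/2$. Whp, no subinterval of $[0,t_0]$ of length $n^{-3/2}$ contains $n/5$ rings of voter clocks. On this event, if $|S\sd X_r|>n/2$ for some $r\leq t_0$, then $|S\sd X_r|_*\geq n/4$ throughout an interval of length $n^{-3/2}$. The expression in braces is then at least $\sqrt n/4$. For all other $S$, it is at least
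\[
\Lambda(S)=\cut_{t_0}(S)+\sum_{u\in S\sd X_0}n\,(T_u\wedge t_0),
\]
where $T_u$ is the first time at which $u$ flips.

Call an edge of $G_0$ \emph{durable} if its death clocks do not ring by time $t_0$. Call a vertex \emph{slow} if its voter clocks do not ring by time $1/n$. These events are independent, with probabilities at least $\ee^{-\bar st_0}$ and $\ee^{-1}$.

In case (1), a durable edge of the matching with two slow endpoints either crosses $S$ or has an endpoint in $S\sd X_0$. Either way it contributes at least $1$ to $\Lambda(S)$.

In cases (2) and (3), let $v$ be a slow neighbour of $u$ such that $uv$ is durable and $c_0(v)\neq\one_S(u)$. Then $uv$ crosses $S$ or $v\in S\sd X_0$, so $v$ contributes at least $1$. In case (2), the condition $c_0(v)\neq\one_S(u)$ holds for one of the two groups of $\ell$ neighbours. In case (3), it holds for the $\ell$ neighbours of the opposite colour, unless $u\in S\sd X_0$. In that event $\Lambda(S)\geq n(T_u\wedge t_0)$. As $u$ flips at a rate bounded by its degree,
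\[
\PP(nT_u\leq N)\leq\int_0^{N/n}\Bigl(\frac n\ell+\bar snr\Bigr)\dd r=\frac N\ell+o(1).
\]
Altogether,
\[
\limsup_n\PP\bigl(\min_S\Lambda(S)\leq N\bigr)\leq2\,\PP\bigl(\mathrm{Bin}(\ell,\ee^{-2-\bar st_0})\leq N\bigr)+N/\ell .
\]
Let $\ell\to\infty$.
\end{proof}

For the rest of this section, assume $q_0\in(0,1)$ and put $a=\frac12\min\{q_0,1-q_0\}$. Call $S$ \emph{balanced} if $|S|_*\geq an/2$. Since $|\cdot|_*\leq n/2$,
\begin{equation}\label{eq:bal}
\Delta(S,S')\geq a|S\sd S'|_*\qquad\text{if $S$ is balanced.}
\end{equation}

\begin{lemma}[Sprinkling]\label{lem:sprinkle}
Let $0<t_0\leq a/(48\bar s)$. There is a $\gamma>0$ such that, for every $N_0$, whp either $q^n$ leaves $[a,1-a]$ by time $t_0$, or the following holds:
\begin{itemize}
\item[(i)] under \textup{(C1)}, $G_{t_0}$ is a $\gamma$-expander;
\item[(ii)] under \textup{(C2)}, $G_{t_0}$ is $(\gamma,B)$-expanding and $\cut_{t_0}(B)\geq N_0$, where $B$ minimises $\cut_{t_0}$ among balanced sets.
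\end{itemize}
\end{lemma}

\begin{proof}
Call a pair \emph{silent} if neither its two voter clocks nor its death clocks ring by time $t_0$. Let $\cH$ be generated by all clocks on $[0,t_0]$ except the birth clocks of silent pairs. A silent pair never transmits a colour, so the path $(c_r)_{r\leq t_0}$ is $\cH$-measurable. Given $\cH$, the birth clocks of silent pairs are independent Poisson processes. Hence, given $\cH$, the silent pairs $e$ are edges at time $t_0$ independently, with probabilities at least $1-\ee^{-w_e}$, where
\[
w_e=\int_0^{t_0}\bigl(\scz\one[e\text{ concordant at }r]+\sdz\one[e\text{ discordant at }r]\bigr)\dd r\leq1 .
\]
As $(1-\ee^{-1})(1-\ee^{-w})\geq w/3$ for $w\in[0,1]$, it follows that
\begin{equation}\label{eq:laplace}
\EE\bigl[\ee^{-\cut_{t_0}(S)}\bigm|\cH\bigr]\leq\exp\Bigl(-\frac13\sum_{e\text{ silent, crossing }S}w_e\Bigr).
\end{equation}
A pair fails to be silent with probability at most $3\bar st_0\leq a/16$. So whp each vertex lies in at most $an/8$ non-silent pairs. We work on the $\cH$-measurable event that this holds and that $q^n$ stays in $[a,1-a]$ up to time $t_0$.

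(i) Let $x\leq y$ be the fractions of white vertices on the two sides of a cut $S$ at time $r$. Then $x\leq q^n_r\leq y$. The number of discordant pairs crossing $S$ is therefore at least
\[
y(1-x)|S||S^c|\geq q^n_r(1-q^n_r)|S||S^c|\geq\tfrac14an|S|_* .
\]
At least $\frac18an|S|_*$ of them are silent. With $\gamma=\sdz at_0/48$, the right-hand side of \eqref{eq:laplace} is at most $\ee^{-2\gamma n|S|_*}$. Markov's inequality and a union bound show that $G_{t_0}$ is a $\gamma$-expander, except with probability at most $\sum_{k\geq1}2n^k\ee^{-\gamma nk}$.

(ii) The set $S$ splits each colour class at time $r$ into two parts. The larger parts have at least $an/2$ vertices each, and the sizes of the two smaller parts add up to $\Delta(S,X_r)$. Hence
\begin{equation}\label{eq:conc}
\#\{\text{concordant pairs crossing }S\}\geq\tfrac12an\,\Delta(S,X_r),
\end{equation}
and at least $\frac14an\Delta(S,X_r)$ of these pairs are silent. Put
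\[
I(S)=n\int_0^{t_0}\Delta(S,X_r)\dd r,\qquad\mu=\scz a/24 .
\]
Then \eqref{eq:laplace} is at most $\ee^{-2\mu I(S)}$. By Jensen's inequality, for large $n$,
\[
\sum_S\ee^{-\mu I(S)}\leq\frac1{t_0}\int_0^{t_0}\sum_S\ee^{-\mu nt_0\Delta(S,X_r)}\dd r\leq4(1+\ee^{-\mu nt_0})^n\leq5 .
\]
Therefore $\EE[\sum_S\ee^{\mu I(S)-\cut_{t_0}(S)}\mid\cH]\leq5$. For each $K$, with conditional probability at least $1-5\ee^{-K}$,
\begin{equation}\label{eq:allcuts}
\cut_{t_0}(S)\geq\mu I(S)-K\qquad\text{for all }S .
\end{equation}

Assume \eqref{eq:allcuts}. If $S$ is not balanced, then $\Delta(S,X_r)=|S|_*$ for all $r\leq t_0$, so $I(S)\geq nt_0\Delta(S,B)$. If $S$ is balanced, then \eqref{eq:bal} and the triangle inequality give $I(S)+I(B)\geq ant_0|S\sd B|_*$. By the minimality of $B$,
\[
2\cut_{t_0}(S)\geq\cut_{t_0}(S)+\cut_{t_0}(B)\geq\mu at_0n\,\Delta(S,B)-2K .
\]
So for large $n$, the graph $G_{t_0}$ is $(\gamma,B)$-expanding with $\gamma=\mu at_0/4$.

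Finally, \eqref{eq:bal} and \eqref{eq:allcuts} give $n\int_0^{t_0}|B\sd X_r|_*\dd r\leq(\cut_{t_0}(B)+K)/(a\mu)$. Lemma~\ref{lem:seed} then shows that $\cut_{t_0}(B)\geq N_0$, outside an event of probability $o(1)$. As $K$ is arbitrary and $\gamma$ does not depend on it, the claim follows.
\end{proof}

\subsection{Explosion of the number of bridges}\label{sec:expl}

\begin{lemma}[Explosion]\label{lem:expl}
Let $\scz>0$, and fix $\gamma,\delta>0$ and $t_0\in(0,1]$. There exist $N_0$ and $\gamma'>0$ with the following property. Start the process from any $(\gamma,B)$-expanding coloured graph, where $B$ is balanced and $\cut_0(B)\geq N_0$. Then, with probability at least $1-\delta-o(1)$, there is a time $t\leq t_0$ at which $q^n_t\notin[a,1-a]$ or $G_t$ is a $\gamma'$-expander. The error term is uniform in the starting point.
\end{lemma}

\begin{proof}
Put $\gamma_1=\frac12\gamma\ee^{-\bar s}$. Let $\zeta$ be the first time at which $t=t_0$, or $q^n_t\notin[a,1-a]$, or $G_t$ is not $(\gamma_1,B)$-expanding. By Lemma~\ref{lem:pers}, the last possibility has probability $o(1)$. Write
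\[
m_t=\cut_t(B),\qquad x_t=|B\sd X_t|_*,\qquad Q_t=|X_t| .
\]
Constants in this proof depend only on $a$, $\gamma$ and the switching rates.

For $t<\zeta$, \eqref{eq:bal} gives $D_t=\cut_t(X_t)\geq\gamma_1anx_t$. Together with \eqref{eq:lip}, this yields
\begin{equation}\label{eq:Dm}
m_t/C\leq D_t\leq m_t+nx_t .
\end{equation}
The process $m$ moves by steps $\pm1$, and it moves down at rate at most $\bar sm_t$. By \eqref{eq:bal} and \eqref{eq:conc}, it moves up at rate at least $\scz(\frac12a^2nx_t-m_t)$.

Let $\sigma_N=\inf\{t:m_t\geq N\}$. For $N=N_02^j\leq\eps n^2$, \emph{stage $N$} starts at $\sigma_N\wedge\zeta$. It ends at $\sigma_{2N}$, at $\zeta$, or at the first time after $\sigma_N$ at which $m_t<N/2$, whichever comes first. In the last case we say that the stage \emph{fails}. Let $\ell_N\leq1$ be its length, and write $\int_N$ for time integrals over it. During the stage, $N/2\leq m_t<2N$.

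The increment of $m$ over the stage is at most $N$. Optional stopping and \eqref{eq:Dm} therefore give
\begin{equation}\label{eq:stage}
\EE\int_Nnx_t\dd t\leq CN,\qquad\EE\int_ND_t\dd t\leq CN .
\end{equation}
By the second bound, the increment of $Q$ over the stage has second moment at most $CN$. For an integer $z$, the process $|Q_t-z|-2\int_0^tD_r\one[Q_r=z]\dd r$ is a martingale. Hence $\EE\int_ND_t\one[Q_t=z]\dd t\leq C\sqrt N$. Since $D_t\geq N/C$ during the stage,
\[
\EE\int_N\one[Q_t=z]\dd t\leq CN^{-1/2}.
\]

Let $h\geq1$ be an integer. If $x_t<h$, then $Q_t$ is at distance less than $h$ from $|B|$ or from $n-|B|$, which leaves at most $4h$ values. The time spent with $x_t\geq h$ is controlled by \eqref{eq:stage}. Taking $h=\lceil N^{3/4}n^{-1/2}\rceil$, we obtain
\[
\EE\ell_N\leq C\Bigl(\frac h{\sqrt N}+\frac N{nh}\Bigr)\leq C\bigl(N^{-1/2}+N^{1/4}n^{-1/2}\bigr).
\]
A failure requires at least $N/2$ downward steps, and these occur at rate at most $2\bar sN$. So stage $N$ fails with probability at most $4\bar s\,\EE\ell_N$.

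Summing over the stages, $\sum_N\EE\ell_N\leq C(N_0^{-1/2}+\eps^{1/4})$. Choose $N_0$ large and $\eps\in(0,1)$ small. Then, with probability at least $1-\delta$, no stage fails and $\sum_N\ell_N<t_0$. If in addition $\zeta=t_0$, then the stages follow each other without gaps, and $m_t\geq\eps n^2$ at some time $t<\zeta$.

At this time, consider any $S$ and put $k=|S\sd B|_*$. If $|S|_*\leq k$, then $\cut_t(S)\geq\gamma_1n|S|_*$. Otherwise, by \eqref{eq:lip},
\[
\cut_t(S)\geq\max\{\gamma_1nk,\ \eps n^2-nk\}\geq\frac{\gamma_1\eps}{1+\gamma_1}\,n^2 .
\]
So $G_t$ is a $\gamma'$-expander with $\gamma'=\gamma_1\eps/(1+\gamma_1)$.
\end{proof}

\begin{proposition}[Immediate expansion]\label{prop:exp}
Let $q_0\in(0,1)$, and assume \textup{(C1)} or \textup{(C2)}. Then, for all $0<s<T$,
\[
\lim_{\gamma\downarrow0}\limsup_{n\to\infty}\PP\bigl(G_t\text{ is not a $\gamma$-expander for some }t\in[s,T]\bigr)=0 .
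\]
\end{proposition}

\begin{proof}
Let $t_0\leq s/2$ be small. By \eqref{eq:bracket} and Doob's inequality, for large $n$ the process $q^n$ leaves $[a,1-a]$ by time $2t_0$ with probability at most $4t_0/a^2$. Apply Lemma~\ref{lem:sprinkle}. Under (C2), follow it with Lemma~\ref{lem:expl}, started at time $t_0$ and with $\delta=t_0$. We obtain a $\gamma'>0$ such that the process visits a $\gamma'$-expander by time $2t_0$, with probability at least $1-(1+4/a^2)t_0-o(1)$. Apply Lemma~\ref{lem:pers} from the first such visit, using the strong Markov property, and let $t_0\downarrow0$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

In Theorem~\ref{thm:main}, (b) clearly implies (a). We prove that (c) implies (b) in Section~\ref{sec:suff}, and that (a) implies (c) in Section~\ref{sec:nec}.

\subsection{Proof of Theorem~\ref{thm:main}: sufficiency}\label{sec:suff}

Under (C4), $p^n_t\leq p^n_0\to0$, so $\langle q^n\rangle_T\to0$. All densities $t_F(G_t)$ for which $F$ has an edge tend to $0$ uniformly, and the others are polynomials in $q^n_t$. This gives (b).

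In the remaining cases \eqref{eq:hom} holds. Under (C0), this is because $\|\xi_t\|^2=q^n_t(1-q^n_t)$ is a non-negative supermartingale whose initial value tends to $0$. Otherwise it follows from Proposition~\ref{prop:hom}, whose hypotheses hold by Lemma~\ref{lem:del} or by Proposition~\ref{prop:exp} and \eqref{eq:cheeger}. We deduce (b) from \eqref{eq:hom} in three steps. Let $\alpha^n,\beta^n$ be the functionals $\alpha,\beta$ of the path $q^n$, and put $Y_t=\alpha^n_tA_0+\beta^n_t$. Entrywise, $\dot Y_t=V(Y_t,q^n_t)$.

\paragraph{Step 1 (Edges).}
We show that
\begin{equation}\label{eq:edges}
\sup_{t\leq T}\|A_t-Y_t\|_\square\to0\qquad\text{in probability.}
\end{equation}
Let $\chi_t(u,v)=\one[c_t(u)\neq c_t(v)]$. Off the diagonal, which contributes $O(1/n)$,
\[
A_t-Y_t=N_t+\int_0^t\bigl[\tilde V(A_r,\chi_r)-\tilde V(Y_r,\chi_r)\bigr]\dd r+\int_0^t\bigl[\tilde V(Y_r,\chi_r)-V(Y_r,q^n_r)\bigr]\dd r,
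\]
where $N$ is a matrix of martingales. The sum of the entries of $N$ over $S\times S'$ has jumps at most $2$ and bracket $O(n^2)$. By \eqref{eq:freedman} and a union bound over the $4^n$ pairs $(S,S')$, $\sup_{t\leq T}\|N_t\|_\square\to0$ in probability.

On each product of two colour classes, the first integrand is a bounded constant times $A_r-Y_r$. So its cut norm is at most $C\|A_r-Y_r\|_\square$.

The second integrand is the entrywise product $(\alpha'_rA_0+\beta'_r)J_r$, where $\alpha'_r,\beta'_r$ are bounded scalars and
\[
J_r(u,v)=\chi_r(u,v)-2q^n_r(1-q^n_r)=(1-2q^n_r)\bigl(\xi_r(u)+\xi_r(v)\bigr)-2\xi_r(u)\xi_r(v).
\]
As $\bar\xi_r=0$, we have
\[
\frac1{n^2}\sum_{u,v}J_r(u,v)J_{r'}(u,v)=2(1-2q^n_r)(1-2q^n_{r'})\ip{\xi_r}{\xi_{r'}}+4\ip{\xi_r}{\xi_{r'}}^2 .
\]
The cut norm is bounded by the $L^2$ norm, and $A_0$ has entries in $[0,1]$. Hence the squared cut norm of the second integral is at most
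\[
C\int_0^T\!\!\int_0^T|\ip{\xi_r}{\xi_{r'}}|\dd r\dd r'
\]
for all $t\leq T$. For $0<r<r'$, \eqref{eq:hom} with $g=c_r$ shows that $\ip{\xi_r}{\xi_{r'}}=\ip{c_r}{\xi_{r'}}\to0$ in probability. So the double integral tends to $0$ in mean, and Gr\"onwall's inequality gives \eqref{eq:edges}.

\paragraph{Step 2 (Colours).}
Fix $\eps>0$. Let $A'$ be a block approximation of $A_0$, with classes $I_1,\dots,I_{k(\eps)}$ and $\|A_0-A'\|_\square\leq\eps$. Put $Y'_t=\alpha^n_tA'+\beta^n_t$. Replacing $c_t$ by $q^n_t$ at one vertex of $F$ at a time, we get
\[
|t_F(Y'_t,c_t)-t_F(Y'_t,q^n_t)|\leq|V(F)|\sum_j|\ip{\one_{I_j}}{\xi_t}| .
\]
By \eqref{eq:hom}, this tends to $0$ in probability, uniformly on $[\delta,T]$. We combine this with \eqref{eq:count}, \eqref{eq:edges} and $\|Y_t-Y'_t\|_\square\leq\eps$, and let $\eps\downarrow0$. This gives, for every $F$,
\begin{equation}\label{eq:proj}
\sup_{\delta\leq t\leq T}|t_F(G_t)-t_F(Y_t,q^n_t)|\to0\qquad\text{in probability.}
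\end{equation}

\paragraph{Step 3 (Identification of the limit).}
The martingales $q^n$ have jumps $1/n$ and uniformly Lipschitz brackets. So they are tight, with continuous limit points. Take for $F$ in \eqref{eq:proj} a discordant edge, so that $t_F(G_t)=D_t/n^2$. By \eqref{eq:bracket},
\[
\langle q^n\rangle_t-\int_0^t2(\alpha^n_rp^n_0+\beta^n_r)\,q^n_r(1-q^n_r)\dd r\to0\qquad\text{in probability.}
\]
Thus any limit point $q$ is a continuous martingale with bracket $\int2pq(1-q)\dd r$, where $p=\alpha p_0+\beta$. By Lemma~\ref{lem:unique}, it has the law given by \eqref{eq:limit}.

By Skorokhod's representation theorem, we may couple $G^n$ and $Z$ so that $q^n\to q$ locally uniformly. Then $\alpha^n\to\alpha$ and $\beta^n\to\beta$ locally uniformly, and $p^n\to p$ by \eqref{eq:edges}. The density $t_F(Y_t,q^n_t)$ is a fixed polynomial in $\alpha^n_t$, $\beta^n_t$, $q^n_t$ and finitely many uncoloured subgraph densities of $G^n_0$. The latter converge by \eqref{eq:init}. So $t_F(Y_t,q^n_t)\to t_F(Z_t)$ locally uniformly, and \eqref{eq:proj} yields (b).\qed

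\subsection{Proof of Theorem~\ref{thm:main}: necessity}\label{sec:nec}

Assume (a), and suppose that (C0), (C1) and (C4) fail. Then $q_0\in(0,1)$ and $\sdz=0$.

\paragraph{The case $\scz>0$.}
Suppose that $\Gamma(G^n_0)\leq K$ along a subsequence, where $K\geq1$. Let $S$ attain the minimum, and put $B=X_0\sd S$. Then $|S|\leq K$ and $\cut_0(B)\leq K$, and each $u\in S$ has degree at least $n/K$. So for large $n$, each $u\in S$ has at least $n/2K$ neighbours outside $S$ on its own side of the cut $B$. Initially these neighbours have the colour opposite to that of $u$.

Call a transition \emph{good} if it is the first flip of a vertex of $S$, \emph{neutral} if it switches a pair disjoint from $S$, and \emph{bad} otherwise. Until the first bad transition, no edge across $B$ is created, because $\sdz=0$. Hence $D_t\leq K+Kn$ by \eqref{eq:lip}, and bad transitions occur at rate at most $Cn$. Good transitions occur at rate at least $n/2K$ as long as one is available. So, with probability bounded away from $0$, all of $S$ flips before any bad transition occurs.

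From then until the next flip, $X_t=B$ and $D_t\leq K$. With conditional probability at least $\ee^{-2K}$, no flip occurs for one unit of time. Therefore, along the subsequence,
\[
\liminf_n\PP\Bigl(\sup_{t\leq1}|q^n_t-q^n_0|\leq K/n\Bigr)>0 .
\]
By (a), $\int_0^1|q^n_t-q_0|\dd t$ converges in law to $\int_0^1|q_t-q_0|\dd t$. So $q$ is constant on $[0,1]$ with positive probability. This is impossible: $p_t>0$ for all $t>0$, and hence $\langle q\rangle_1>0$ almost surely. Thus (C2) holds.

\paragraph{The case $\scz=0$.}
Now $p_0>0$, and edges can only be deleted. Write
\[
\hat A_t=A_t/n,\qquad d_t=\hat A_t1,\qquad\delta_t=\|\hat A_t\xi_t\|,\qquad\pi_t=p^n_0-p^n_t\geq0 .
\]
Comparison with a binomial variable gives $\EE\pi_t^2\leq\bar s^2t^2+o(1)$. Moreover,
\[
\delta_t^2=\|\hat A_tc_t\|^2-2q^n_t\ip{\hat A_tc_t}{d_t}+(q^n_t)^2\|d_t\|^2
\]
is a polynomial in coloured subgraph densities, and this polynomial vanishes for constant colourings. So (a) implies $\int_0^1\EE\delta_t^2\dd t\to0$.

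We claim that, for any deterministic sequences $g,g'\in[0,1]^n$ with $\cE_{G_0}(g')$ bounded,
\begin{equation}\label{eq:cov}
\ip fg'\to0,\qquad\text{where }h=\hat A_0g\text{ and }f=h-\bar h .
\end{equation}
Here the left-hand side stands for the inner product $\ip f{g'}$. Suppose instead that $|\ip f{g'}|\geq2\eps$ along a subsequence. Passing to a further subsequence, we may assume that $\EE\delta_t^2\to0$ for almost every $t\leq1$. Take such a $t\leq\frac14$, small enough that $t\,\cE_{G_0}(g')\leq\eps^2$ for all $n$. We estimate the term $\Mv_{0,t}$ in \eqref{eq:duhamel} in two ways.

For the upper bound, note that $|\ip f{c_t}|=|\ip g{\hat A_0\xi_t}|\leq\delta_t+\pi_t$ and $|R_{0,t}|\leq\bar st$. The first term on the right of \eqref{eq:duhamel} is deterministic, and the two martingale terms are centred and orthogonal. Hence
\begin{equation}\label{eq:upper}
\EE(\Mv_{0,t})^2\leq2\EE\ip f{c_t}^2+2\EE R_{0,t}^2\leq Ct^2+o(1),
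\end{equation}
with $C$ independent of $t$.

For the lower bound, let $r\leq t$, $\psi=P^{G_r}_{t-r}f$ and $P=P^{G_r}_{(t-r)/2}$. Since $(1-\ee^{-x})^2\leq x$ and $G_r$ is a subgraph of $G_0$, we have $\|Pg'-g'\|^2\leq t\,\cE_{G_0}(g')\leq\eps^2$. Therefore
\[
\ip h\psi=\|Pf\|^2\geq\ip{Pf}{g'}^2=\ip f{Pg'}^2\geq\eps^2 .
\]
As $0\leq h\leq d_0\leq1$, the Cauchy--Schwarz inequality gives $\ip{d_0}{\psi^2}\geq\ip h\psi^2\geq\eps^4$, and so $\ip{d_r}{\psi^2}\geq\eps^4-\pi_r$.

The rate $\rv_u/n$ equals $(1-q^n_r)d_r(u)-(\hat A_r\xi_r)_u$ if $u$ is white, and $q^n_rd_r(u)+(\hat A_r\xi_r)_u$ if $u$ is black. So the bracket of $\Mv_{0,t}$ grows at rate
\[
\frac1{n^2}\sum_u\rv_u\psi_u^2\geq q^n_r(1-q^n_r)\,\eps^4-\pi_r-\delta_r .
\]
By \eqref{eq:bracket}, $\EE[q^n_r(1-q^n_r)]\geq q^n_0(1-q^n_0)-r/2$. Integrating over $r$, we get
\[
\EE(\Mv_{0,t})^2\geq\eps^4q_0(1-q_0)\,t-Ct^2-o(1).
\]
For small $t$ this contradicts \eqref{eq:upper}, which proves \eqref{eq:cov}.

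Now let $g\in[0,1]^n$ have bounded energy $\cE_{G_0}(g)$. Then so does $g^2$. Applying \eqref{eq:cov} to the pairs $(1,g^2)$, $(1,g)$ and $(g,g)$, we obtain
\[
\ip{d_0}{g^2}=p_0\,\overline{g^2}+o(1),\qquad\ip{\hat A_0g}g=\ip{d_0}g\,\bar g+o(1)=p_0\,\bar g^2+o(1).
\]
The difference of the two left-hand sides is $\cE_{G_0}(g)/n\to0$. Hence $\Var g\to0$. If $\Theta(G^n_0)\geq\eps$ along a subsequence, then the maximisers have energy at most $1/\eps$ and variance at least $\eps$, a contradiction. Thus (C3) holds.\qed

\subsection{Proof of Corollary~\ref{cor:graphon}}

Case (i) is (C1). Suppose that $\sdz=0<\scz$. The integral in (ii) is the limit of $D(G^n_0)/n^2$. If it is positive, then (C2) holds by \eqref{eq:DGamma}. If it is zero, then deleting all discordant edges from an approximating sequence preserves \eqref{eq:init} and makes $\Gamma=0$.

Suppose that both birth rates vanish. If $\kappa'=0$, then (C4) holds. If $\kappa'$ is non-zero and not connected, sample $G^n_0$ from $(\kappa',c')$. Almost surely \eqref{eq:init} holds, and there is a cut without edges whose sides both have size of order $n$. Its indicator shows that (C3) fails.

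Finally, let $\kappa'$ be connected. After measure-preserving rearrangements, the graphons of $G^n_0$ converge to $\kappa'$ in cut norm \citep{BCLSV}. Let $g_n\in[0,1]^n$ have bounded energy, and rearrange these vectors in the same way. Along a subsequence, $g_n\to g$ and $g_n^2\to g^2+w$ weakly in $L^2[0,1]$, with $w\geq0$. Since $\cE_{G_0}(g_n)/n\to0$,
\[
\iint\kappa'(x,y)\bigl[(g(x)-g(y))^2+w(x)+w(y)\bigr]\dd x\dd y=0 .
\]
By connectedness, $g$ is constant and $w=0$ almost everywhere. So $\Var g_n\to0$, and (C3) follows as at the end of Section~\ref{sec:nec}.\qed

\subsection{Proof of Theorem~\ref{thm:infty}}

\begin{lemma}[Remaining fluctuations]\label{lem:fuel}
Suppose that both birth rates vanish and $\sco+\sdo>0$. Then, for all $n$ and $T$,
\[
\EE\bigl[(q^n_\infty-q^n_T)^2\bigm|\cF_T\bigr]\leq Cp^n_T ,
\]
where $C$ depends only on the death rates.
\end{lemma}

\begin{proof}
By \eqref{eq:bracket} and the Markov property, it suffices to prove $\EE\int_0^\infty D_t\dd t\leq C|E(G_0)|$ for every initial graph. If $\sdo>0$, this holds because edges are deleted at total rate at least $\sdo D_t$.

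Suppose that $\sdo=0<\sco$. Let $k_u=\deg u-\rv_u$ be the number of concordant edges at $u$, and let $D'=\frac12\sum_uk_u$ be their total number. Consider
\[
U(G)=\sum_{uv\text{ discordant edge}}\frac1{\deg u+\deg v}\leq|E(G)| .
\]
An edge $uv$ changes type at rate $\rv_u+\rv_v$. So the drift of $U$ due to vertex flips is at most
\[
D'-\sum_{uv\text{ discordant edge}}\Bigl(1-\frac{k_u+k_v}{\deg u+\deg v}\Bigr)\leq D'-D+\sum_uk_u=3D'-D .
\]
Deleting a concordant edge increases $U$ by at most $1$. Indeed, at an endpoint of degree $d$ it affects at most $d-1$ terms, and it increases each by at most $1/(d(d+1))$. Such deletions occur at rate $\sco D'$. Hence the non-negative function $U+(1+3/\sco)|E|$ has drift at most $-D$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
(a) By Theorem~\ref{thm:main}(b) and Doob's inequality, it is enough to show that
\begin{equation}\label{eq:tail}
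\lim_{T\to\infty}\limsup_{n\to\infty}\EE(q^n_\infty-q^n_T)^2=0 .
\end{equation}
In the limiting process, $\int_0^\infty p_tq_t(1-q_t)\dd t<\infty$ almost surely, and $p$ is Lipschitz. Hence $p_t\to0$ on the event $\{0<q_\infty<1\}$.

This convergence is impossible if a birth rate is positive, because then $V(0,q_\infty)>0$. It is also impossible if all four rates vanish, because then $p_t=p_0>0$ by assumption. In these cases $q_\infty\in\{0,1\}$ almost surely, and \eqref{eq:tail} follows from
\[
\EE\bigl[(q^n_\infty-q^n_T)^2\bigm|\cF_T\bigr]\leq q^n_T(1-q^n_T).
\]
In the remaining case Lemma~\ref{lem:fuel} applies. Combining it with the last bound gives
\[
\limsup_n\EE(q^n_\infty-q^n_T)^2\leq\EE\min\{q_T(1-q_T),\,Cp_T\},
\]
and the right-hand side tends to $0$ as $T\to\infty$.

(b) The conclusion of Proposition~\ref{prop:exp} holds in each of the three cases; under \eqref{eq:nu} it follows from Lemma~\ref{lem:pers}. Use the couplings of Theorem~\ref{thm:main}, and fix $T>0$ and $\delta\in(0,1)$. Uniform convergence of $q^n$ gives $\tau^n\geq(\tau\wedge T)-\delta$ whp.

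For the opposite bound, let $H(q)=-q\log q-(1-q)\log(1-q)$. Since $-H''(q)=1/(q(1-q))$ is convex,
\[
H(q+\tfrac1n)+H(q-\tfrac1n)-2H(q)\leq-\frac1{n^2q(1-q)},\qquad\tfrac1n\leq q\leq1-\tfrac1n .
\]
When $G_t$ is a $\gamma$-expander, $D_t\geq\gamma n^2q^n_t(1-q^n_t)$. So $H(q^n_t)$ then has drift at most $-\gamma$, as long as $t<\tau^n$.

For $\eps\in(0,\frac12)$ and $s>0$, let $\sigma$ be the first time $t\geq s$ at which $\min\{q^n_t,1-q^n_t\}\leq\eps$. By optional stopping and Markov's inequality,
\[
\PP\bigl(\sigma\leq T,\ \tau^n>\sigma+\delta,\ G_t\text{ is a $\gamma$-expander on }[s,T+1]\bigr)\leq\frac{H(\eps)}{\gamma\delta}.
\]
On $\{s\leq\tau\leq T\}$ we have $\sigma\leq\tau$, outside an event of probability $o(1)$. Letting $n\to\infty$ and then $\eps$, $\gamma$, $s$ tend to $0$ in this order, we get $\PP(\tau\leq T,\ \tau^n>\tau+\delta)\to0$. Thus $\tau^n\wedge T\to\tau\wedge T$ in probability for every $T$, which proves (b).
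\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Athreya et~al.(2025)]{AHR}
S.~Athreya, F.~den Hollander and A.~R\"ollin (2025). Co-evolving vertex and edge dynamics in dense graphs. arXiv:2504.06493.

\bibitem[Avena et~al.(2025)]{ABHHQ}
L.~Avena, R.~Baldasso, R.~S.~Hazra, F.~den Hollander and M.~Quattropani (2025). The voter model on random regular graphs with random rewiring. arXiv:2501.08703.

\bibitem[Baldassarri et~al.(2024)]{BBHM}
S.~Baldassarri, P.~Braunsteins, F.~den Hollander and M.~Mandjes (2024). Opinion dynamics on dense dynamic random graphs. arXiv:2410.14618.

\bibitem[Basu and Sly(2017)]{BS}
R.~Basu and A.~Sly (2017). Evolving voter model on dense random graphs. \emph{Ann. Appl. Probab.} 27, 1235--1288.

\bibitem[Borgs et~al.(2008)]{BCLSV}
C.~Borgs, J.~T.~Chayes, L.~Lov\'asz, V.~T.~S\'os and K.~Vesztergombi (2008). Convergent sequences of dense graphs I. \emph{Adv. Math.} 219, 1801--1851.

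\bibitem[Chen et~al.(2016)]{CCC}
Y.-T.~Chen, J.~Choi and J.~T.~Cox (2016). On the convergence of densities of finite voter models to the Wright-Fisher diffusion. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52, 286--322.

\bibitem[Cox(1989)]{Cox}
J.~T.~Cox (1989). Coalescing random walks and voter model consensus times on the torus in $\mathbb{Z}^d$. \emph{Ann. Probab.} 17, 1333--1366.

\bibitem[Freedman(1975)]{Fr}
D.~A.~Freedman (1975). On tail probabilities for martingales. \emph{Ann. Probab.} 3, 100--118.

\bibitem[Frieze and Kannan(1999)]{FK}
A.~Frieze and R.~Kannan (1999). Quick approximation to matrices and applications. \emph{Combinatorica} 19, 175--220.

\bibitem[Janson et~al.(2026)]{JLMSS}
S.~Janson, T.~Y.~Y.~Lo, C.~McDiarmid, A.~Skeja and F.~Skerman (2026). Graphon colourings and limits of graph partitions. arXiv:2610.38599.

\bibitem[Lov\'asz(2012)]{Lo}
L.~Lov\'asz (2012). \emph{Large Networks and Graph Limits}. American Mathematical Society.

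\bibitem[Mohar(1989)]{Mo}
B.~Mohar (1989). Isoperimetric numbers of graphs. \emph{J. Combin. Theory Ser. B} 47, 274--291.

\bibitem[Papanicolaou et~al.(1977)]{PSV}
G.~C.~Papanicolaou, D.~Stroock and S.~R.~S.~Varadhan (1977). Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III.

\bibitem[R\"ockner and Wang(2001)]{RW}
M.~R\"ockner and F.-Y.~Wang (2001). Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} 185, 564--603.

\bibitem[van de Geer(1995)]{vdG}
S.~van de Geer (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23, 1779--1801.

\bibitem[Yamada and Watanabe(1971)]{YW}
T.~Yamada and S.~Watanabe (1971). On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11, 155--167.

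\end{thebibliography}

\end{document}
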